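\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The maximal Fej\'er operator on variable Hardy spaces]
{The Maximal Fej\'er Operator on Variable Martingale Hardy Spaces: A Proof Without Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p(\cdot)$ be a variable exponent on $[0,1)$ satisfying the dyadic log-H\"older condition. Jiao, Weisz, Wu and Zhou showed that the maximal Fej\'er operator $\sigma_*$ of the Walsh system maps $H_{p(\cdot)}$ to $L_{p(\cdot)}$ and $H_{p(\cdot),q}$ to $L_{p(\cdot),q}$ if $p_->1/2$ and $\frac1{p_-}-\frac1{p_+}<1$. We give a short proof of this theorem. It rests on the pointwise inequality
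$$
(\sigma_*f)^t\le C_t\,U_t\big((Mf)^t\big),\qquad 1/2<t\le1,
$$
where $M$ is the Doob maximal operator and $U_t$ is a maximal operator of shifted dyadic averages. No atomic decomposition, duality or interpolation theorem is needed. For $H_{p(\cdot)}$ the argument also covers the case $\frac1{p_-}-\frac1{p_+}=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=[0,1)$ carry the Lebesgue measure $\PP$, and let $p(\cdot):\Omega\to(0,\infty)$ be measurable. Write $p_-(I)$ and $p_+(I)$ for its essential infimum and supremum on a set $I$, and put $p_\pm=p_\pm(\Omega)$. The class $\mathcal P(\Omega)$ consists of the exponents with $0<p_-\le p_+<\infty$. In dyadic analysis, the role of log-H\"older continuity is played by the condition
\begin{equation}\label{log}
\PP(I)^{p_-(I)-p_+(I)}\le K\qquad\text{for every dyadic interval } I .
\end{equation}

For constant exponents, the maximal Fej\'er operator $\sigma_*$ of the Walsh system is bounded from $H_1$ to $L_1$ by a theorem of Fujii \cite{Fujii}, and from $H_{p,q}$ to $L_{p,q}$ for $p>1/2$ by a theorem of Weisz \cite{Weisz1996,Weisz2002}. Jiao, Weisz, Wu and Zhou \cite[Theorems 5.20 and 5.40]{JWWZ} extended this to variable exponents. They proved that if $p(\cdot)\in\mathcal P(\Omega)$ satisfies \eqref{log} and
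\begin{equation}\label{range}
p_->\frac12,\qquad \frac1{p_-}-\frac1{p_+}<1,
\end{equation}
then, for all $0<q\le\infty$,
\begin{equation}\label{main}
\|\sigma_*f\|_{p(\cdot)}\lesssim\|f\|_{H_{p(\cdot)}},\qquad
\|\sigma_*f\|_{L_{p(\cdot),q}}\lesssim\|f\|_{H_{p(\cdot),q}}.
\end{equation}
Their proof begins with atomic decompositions of both scales of Hardy spaces and with criteria for an operator to be bounded on each. The criteria are then verified by duality, with the help of two auxiliary maximal operators $U$ and $V$.

Atomic decompositions also underlie the later theories of martingale Musielak--Orlicz Hardy spaces \cite{XWYJ} and Hardy--Lorentz--Karamata spaces \cite{HDLW}, in both of which $\sigma_*$ is treated. Weisz \cite{Weisz2021} characterized $H_{p(\cdot)}$ and $H_{p(\cdot),q}$ by a general family of dyadic maximal operators. Recently Kopaliani, Shalukhina and Tephnadze \cite{KST} determined when the individual Fej\'er means are uniformly bounded on $L_{p(\cdot)}$, for $p_-\ge1$. They dominate these means by shifted dyadic averages of $|f|$ and then extrapolate from weighted inequalities.

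In this paper we prove \eqref{main} directly. The main observation is that $\sigma_nf$ depends only on one term $f_N$ of the martingale, and $f_N$ is a step function. A power $t\le1$ can therefore be moved inside an average of $|f_N|$ at an explicit cost, and the decay of the Fej\'er kernel pays this cost when $t>1/2$. The result is
\begin{equation}\label{pointwise}
(\sigma_*f)^t\le C_t\,U_t\big((Mf)^t\big),\qquad 1/2<t\le1,
\end{equation}
for every dyadic martingale $f$. Thus \eqref{main} is reduced to the boundedness of one positive operator on a Banach space $L_{r(\cdot)}$. We prove that boundedness from Jensen's inequality and Doob's inequality for constant exponents. Each of the two conditions in \eqref{range} appears as the condition for a geometric series to converge.

Several ingredients come from earlier work. Apart from one extra term, $U_s$ is the operator $U$ of \cite{JWWZ}, and Theorem \ref{thmU} is a version of \cite[Theorem 5.8]{JWWZ} with a shorter proof. The use of Jensen's inequality in that proof goes back to Diening \cite{Diening}. Lemma \ref{shift} adapts the known covering argument for shifted maximal functions; see \cite[Chapter II]{Stein} and \cite[Theorem 4.1]{Muscalu}. The kernel estimate \eqref{kernel} is classical \cite{SWS}. Moving a small power inside an average of a band-limited function is the idea behind Peetre's maximal inequality \cite{Peetre}. We have not found \eqref{pointwise} for $t<1$ in the literature.

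Section \ref{secprel} fixes the notation. Section \ref{secU} treats the operator $U_s$, and Section \ref{secF} proves \eqref{pointwise} and \eqref{main}. There the Hardy spaces are defined by the maximal function. Section \ref{secS}, which is independent of Sections \ref{secU} and \ref{secF}, shows that \eqref{main} then holds for the four other definitions used in \cite{JWWZ}. No result of \cite{JWWZ} is used in any proof.

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that depends only on the exponents, on $K$ and on other fixed parameters. Pointwise statements are understood almost everywhere, and $\chi_A$ is the indicator function of $A$.

\section{Preliminaries}\label{secprel}

\subsection{Variable Lebesgue and Lorentz spaces}
For $p(\cdot)\in\mathcal P(\Omega)$ and $0<q\le\infty$ put
$$
\rho(g)=\int_\Omega|g(x)|^{p(x)}\,dx,\qquad
\|g\|_{p(\cdot)}=\inf\{\lambda>0:\rho(g/\lambda)\le1\},
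$$
$$
\Phi_g(\lambda)=\lambda\|\chi_{\{|g|>\lambda\}}\|_{p(\cdot)},\qquad
\|g\|_{L_{p(\cdot),q}}=\|\Phi_g\|_{L_q((0,\infty),\,d\lambda/\lambda)}.
$$
We use only elementary properties of these quasi-norms (see \cite{CF}). First, $\|g\|_{p(\cdot)}\le1$ if and only if $\rho(g)\le1$. Next,
\begin{equation}\label{basic}
\|g\|_{p(\cdot)}\le\max\{\rho(g)^{1/p_-},\rho(g)^{1/p_+}\},\qquad
\big\||g|^t\big\|_{p(\cdot)/t}=\|g\|_{p(\cdot)}^t\quad(t>0).
\end{equation}
Monotone convergence holds, and for $p_-\ge1$ so does the triangle inequality for countable sums. If $p(\cdot)$ satisfies \eqref{log}, then so does $p(\cdot)/t$, with constant $K^{1/t}$.

\subsection{Variable martingale Hardy spaces}
Let $I_i(x)$ be the dyadic interval of length $2^{-i}$ containing $x$. These intervals generate a $\sigma$-algebra $\F_i$, with conditional expectation $\E_i$. For a martingale $f=(f_n)_{n\ge0}$ relative to $(\F_n)$ put
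$$
Mf=\sup_{n\ge0}|f_n|,\qquad
\|f\|_{H_{p(\cdot)}}=\|Mf\|_{p(\cdot)},\qquad
\|f\|_{H_{p(\cdot),q}}=\|Mf\|_{L_{p(\cdot),q}}.
$$
Doob's inequality states that $\|\sup_i|\E_ig|\|_v\le\frac v{v-1}\|g\|_v$ for constant $1<v<\infty$.

\subsection{Walsh system and Fej\'er means}
Write $x=\sum_{j\ge0}x_j2^{-j-1}$ and $k=\sum_{j\ge0}k_j2^j$ in binary form, and let $\dotplus$ denote addition of digits modulo $2$. The Walsh functions are $w_k(x)=(-1)^{\sum_jk_jx_j}$. The Dirichlet and Fej\'er kernels are
$$
D_n=\sum_{k<n}w_k,\qquad K_n=\frac1n\sum_{m=1}^nD_m=\frac1n\sum_{k<n}(n-k)w_k .
$$
Recall that $D_{2^i}=2^i\chi_{[0,2^{-i})}$. The Fej\'er means of a martingale $f$ are
$$
\sigma_nf(x)=\int_\Omega f_N(y)K_n(x\dotplus y)\,dy\qquad(1\le n\le2^N),
$$
where the choice of $N$ is immaterial, and $\sigma_*f=\sup_{n\ge1}|\sigma_nf|$.

Let $T_jg(x)=g(x\dotplus2^{-j-1})$. This shift flips the digit $x_j$. Hence it preserves measure, maps each dyadic interval of length at least $2^{-j}$ onto itself, and satisfies $T_jw_k=(-1)^{k_j}w_k$. Convolution with $T_jD_{2^i}$ is the operator $T_j\E_i$, and $T_j\E_ig(x)$ is the mean of $g$ over $I_i(x\dotplus2^{-j-1})$.

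\section{The maximal operator $U$}\label{secU}

For $g\ge0$, $s>0$ and integers $m\ge0$ define
$$
U_sg=\sup_{i\ge0}\sum_{j=0}^i2^{(j-i)s}\,T_j\E_ig,\qquad
M^{(m)}g=\sup_{j\ge0}T_j\E_{j+m}g .
$$
The operator $U_s$ is monotone and sublinear, and $U_s1\le(1-2^{-s})^{-1}$. Note that $M^{(0)}g=\sup_j\E_jg$ is the Doob maximal function.

\begin{lemma}\label{shift}
If $1<v<\infty$ is a constant and $0\le g\in L_v$, then
$$
\int_\Omega(M^{(m)}g)^v\,dx\le(m+1)\Big(\frac v{v-1}\Big)^v\int_\Omega g^v\,dx .
$$
\end{lemma}

\begin{proof}
The set $\{M^{(0)}g>\lambda\}$ is the disjoint union of the maximal dyadic intervals on which the mean of $g$ exceeds $\lambda$. If $M^{(m)}g(x)>\lambda$, then for some $j$ the interval $I_{j+m}(x\dotplus2^{-j-1})$ lies in one of these maximal intervals $I$, of length $2^{-k}$ say. Thus $x\in I\dotplus2^{-j-1}$ and $j\ge k-m$. Since $I\dotplus2^{-j-1}=I$ for $j\ge k$, each $I$ has at most $m+1$ such translates. Therefore
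$$
\PP(M^{(m)}g>\lambda)\le(m+1)\,\PP(M^{(0)}g>\lambda).
$$
Integrate against $v\lambda^{v-1}d\lambda$ and apply Doob's inequality.
\end{proof}

\begin{theorem}\label{thmU}
Let $r(\cdot)\in\mathcal P(\Omega)$ satisfy \eqref{log} with $r_->1$. If $\delta:=\frac1{r_-}-\frac1{r_+}<s$, then
$$
\|U_sg\|_{r(\cdot)}\lesssim\|g\|_{r(\cdot)}\qquad(g\ge0).
$$
\end{theorem}

\begin{proof}
Normalize $\|g\|_{r(\cdot)}=1$ and replace $g$ by $\max(g,1)$. It then suffices to show $\|U_sg\|_{r(\cdot)}\lesssim1$ when $g\ge1$ and $\int g^{r(x)}dx\le2$. Put $G=g^{r(\cdot)/r_-}$, so that $\int G^{r_-}dx\le2$.

Fix $x$ and $0\le j\le i$. The interval $Q=I_j(x)$ contains both $x$ and $I_i(x\dotplus2^{-j-1})$. Let $v=r_-(Q)$ and $B=(T_j\E_iG(x))^{r_-}$. Since $g^{v/r_-}\le G$ on $Q$, two applications of Jensen's inequality give
$$
(T_j\E_ig(x))^v\le B\le T_j\E_i(G^{r_-})(x)\le2^{i+1}.
$$
The number $\eta=\frac1v-\frac1{r(x)}$ satisfies $0\le\eta\le\delta<1$. Also $\eta\le r_+(Q)-r_-(Q)$, so $2^{j\eta}\le K$ by \eqref{log}. Hence
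\begin{equation}\label{key}
T_j\E_ig(x)\le B^{\eta}B^{1/r(x)}\le2K\,2^{(i-j)\eta}\,\big(T_j\E_iG(x)\big)^{r_-/r(x)} .
\end{equation}
Writing $m=i-j$ and using $\eta\le\delta$, we obtain
$$
U_sg\le2K\sum_{m\ge0}2^{-m(s-\delta)}h_m,\qquad h_m=(M^{(m)}G)^{r_-/r(\cdot)} .
$$
Lemma \ref{shift} with the exponent $r_-$ gives $\int h_m^{r(x)}dx\lesssim m+1$. By \eqref{basic}, $\|h_m\|_{r(\cdot)}\lesssim m+1$, and the triangle inequality finishes the proof.
\end{proof}

\begin{remark}\label{endU}
The theorem also holds if $\delta=s$. Choose an integer $j_0\ge1$ with $K\le2^{j_0s/2}$. In \eqref{key} we then have $\eta\le s/2$ for $j\ge j_0$, and $\eta\le s$ for $j<j_0$. Thus
$$
U_sg\le2K\sum_{j<j_0}(T_jM^{(0)}G)^{r_-/r(\cdot)}+2K\sum_{m\ge0}2^{-ms/2}h_m .
$$
The second sum is estimated as before. Each term of the first has modular $\int(M^{(0)}G)^{r_-}dx\lesssim1$, because $T_j$ preserves measure.
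\end{remark}

\section{The maximal Fej\'er operator}\label{secF}

\subsection{A pointwise estimate}
We first recall the classical kernel estimate, together with its short proof.

\begin{lemma}\label{lemK}
If $2^{N-1}\le n<2^N$, then
\begin{equation}\label{kernel}
|K_n|\le4\sum_{i=0}^{N-1}\sum_{j=0}^i2^{j-N}\,T_jD_{2^i}.
\end{equation}
\end{lemma}

\begin{proof}
Split $[0,n)$ into blocks $[a,a+2^i)$, one for each binary digit $n_i=1$, where $a=\sum_{l>i}n_l2^l$. Then $2^i\le n-a<2^{i+1}$. For $k<2^i$ we have $w_{a+k}=w_aw_k$ and $kw_k=\sum_{j<i}2^{j-1}(w_k-T_jw_k)$. So the block contributes to $nK_n$ the amount
$$
w_a\sum_{k<2^i}(n-a-k)w_k
=w_a\Big[\Big(n-a-\frac{2^i-1}2\Big)D_{2^i}+\sum_{j<i}2^{j-1}T_jD_{2^i}\Big].
$$
As $D_{2^i}=T_iD_{2^i}$, its modulus is at most $2\sum_{j\le i}2^jT_jD_{2^i}$. Sum over the blocks and divide by $n$.
\end{proof}

\begin{theorem}\label{thmP}
If $1/2<t\le1$, then every dyadic martingale $f$ satisfies
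$$
(\sigma_*f)^t\le C_t\,U_t\big((Mf)^t\big).
$$
\end{theorem}

\begin{proof}
Let $2^{N-1}\le n<2^N$ and $i<N$. At each point, $\E_i|f_N|$ is the arithmetic mean of $2^{N-i}$ values of $|f_N|$. The inequality $(\sum a_l)^t\le\sum a_l^t$ for $a_l\ge0$ therefore gives
$$
(\E_i|f_N|)^t\le2^{(N-i)(1-t)}\,\E_i\big(|f_N|^t\big)\le2^{(N-i)(1-t)}\,\E_i\big((Mf)^t\big).
$$
By \eqref{kernel} and the same inequality,
\begin{align*}
|\sigma_nf|^t&\le4^t\sum_{i<N}\sum_{j\le i}2^{(j-N)t}\,\big(T_j\E_i|f_N|\big)^t\\
&\le4^t\sum_{i<N}2^{-(N-i)(2t-1)}\sum_{j\le i}2^{(j-i)t}\,T_j\E_i\big((Mf)^t\big).
\end{align*}
The inner sum is at most $U_t((Mf)^t)$, and the outer geometric sum is bounded because $2t>1$.
\end{proof}

\subsection{The maximal Fej\'er operator on $H_{p(\cdot)}$}

\begin{theorem}\label{thmL}
If $p(\cdot)\in\mathcal P(\Omega)$ satisfies \eqref{log} and \eqref{range}, then
$$
\|\sigma_*f\|_{p(\cdot)}\lesssim\|f\|_{H_{p(\cdot)}}\qquad(f\in H_{p(\cdot)}).
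$$
\end{theorem}

\begin{proof}
Choose $1/2<t<\min(p_-,1)$ and let $r(\cdot)=p(\cdot)/t$. Then $r_->1$ and $\frac1{r_-}-\frac1{r_+}=t\big(\frac1{p_-}-\frac1{p_+}\big)<t$. By Theorems \ref{thmP} and \ref{thmU},
\[
\|\sigma_*f\|_{p(\cdot)}^t\lesssim\big\|U_t\big((Mf)^t\big)\big\|_{r(\cdot)}
\lesssim\|(Mf)^t\|_{r(\cdot)}=\|Mf\|_{p(\cdot)}^t.\qedhere
\]
\end{proof}

\begin{remark}
By Remark \ref{endU}, the same proof gives Theorem \ref{thmL} when $p_->1/2$ and $\frac1{p_-}-\frac1{p_+}=1$. This case is covered neither by the theorem of \cite{JWWZ} nor by the counterexample \cite[Theorem 5.29]{JWWZ}, which requires $\frac1{p_-}-\frac1{p_+}>1$.
\end{remark}

\subsection{The maximal Fej\'er operator on $H_{p(\cdot),q}$}
Here we use the usual truncation at height $\lambda$; compare the interpolation theorem \cite[Theorem 4.1]{KV}.

\begin{theorem}\label{thmLor}
If $p(\cdot)\in\mathcal P(\Omega)$ satisfies \eqref{log} and \eqref{range}, and $0<q\le\infty$, then
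$$
\|\sigma_*f\|_{L_{p(\cdot),q}}\lesssim\|f\|_{H_{p(\cdot),q}}\qquad(f\in H_{p(\cdot),q}).
$$
\end{theorem}

\begin{proof}
Choose $1/2<t<u<\min(p_-,1)$ with $t$ so close to $u$ that $u\big(\frac1{p_-}-\frac1{p_+}\big)<t$. By Theorem \ref{thmU}, $U_t$ is bounded on $L_{p(\cdot)/u}$. For $\lambda>0$ we have
$$
(Mf)^t\le\lambda^t(1+h),\qquad h=\sum_{l\ge0}2^{(l+1)t}\chi_{\{Mf>2^l\lambda\}}.
$$
Since $U_t1$ is bounded, Theorem \ref{thmP} gives $(\sigma_*f)^t\le C\lambda^t(1+U_th)$. With $c=(2C)^{1/t}$ it follows that $\chi_{\{\sigma_*f>c\lambda\}}\le U_th$. Taking norms in $L_{p(\cdot)/u}$, we get
$$
\|\chi_{\{\sigma_*f>c\lambda\}}\|_{p(\cdot)}^u\lesssim\|h\|_{p(\cdot)/u}
\lesssim\sum_{l\ge0}2^{lt}\|\chi_{\{Mf>2^l\lambda\}}\|_{p(\cdot)}^u .
$$
After multiplication by $\lambda^u$ this reads
$$
\Phi_{\sigma_*f}(c\lambda)^u\lesssim\sum_{l\ge0}2^{-l(u-t)}\,\Phi_{Mf}(2^l\lambda)^u .
$$
The quasi-norm of $L_{q/u}(d\lambda/\lambda)$ is invariant under dilations, and its $\kappa$-th power is subadditive for $\kappa=\min(1,q/u)$. Hence
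\[
\|\sigma_*f\|_{L_{p(\cdot),q}}^{u\kappa}\lesssim\sum_{l\ge0}2^{-l(u-t)\kappa}\,\|Mf\|_{L_{p(\cdot),q}}^{u\kappa}
\lesssim\|Mf\|_{L_{p(\cdot),q}}^{u\kappa}.\qedhere
\]
\end{proof}

\begin{remark}
For $n=2^N$ there is only one block in the proof of Lemma \ref{lemK}, and $|\sigma_{2^N}f|\le2\sum_{j\le N}2^{j-N}T_j|f_N|$. So $\sup_N|\sigma_{2^N}f|^t\le2^tU_t((Mf)^t)$ for every $0<t\le1$. Consequently, Theorems \ref{thmL} and \ref{thmLor} hold for $\sup_N|\sigma_{2^N}f|$ without the assumption $p_->1/2$, as in \cite{JWWZ}.
\end{remark}

\section{The other Hardy quasi-norms}\label{secS}

Let $f_{-1}=0$, $d_lf=f_l-f_{l-1}$, $S_nf=(\sum_{l\le n}|d_lf|^2)^{1/2}$ and $Sf=\sup_nS_nf$. In \cite{JWWZ} the Hardy spaces are also defined by $Sf$, by the conditional square function, and by predictable majorants of $|f_n|$ or of $S_nf$. For a dyadic martingale $|d_lf|$ is $\F_{l-1}$-measurable when $l\ge1$, so the two square functions coincide. The last two quasi-norms dominate those of $Mf$ and $Sf$, respectively, by definition. Thus \eqref{main} holds for all five definitions once the following inequality is known. It is contained in \cite[Section 4]{JWWZ}. We prove it without atoms, by the good-$\lambda$ method of Burkholder and Gundy \cite{BG}.

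\begin{proposition}
Let $p(\cdot)\in\mathcal P(\Omega)$ satisfy \eqref{log}, and let $X=L_{p(\cdot)}$ or $X=L_{p(\cdot),q}$ with $0<q\le\infty$. Then $\|Mf\|_X\lesssim\|Sf\|_X$.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $f\ne0$ has only finitely many nonzero differences, so that $Mf$ is bounded. For $\lambda,\varepsilon>0$ let
$$
A_\lambda=\{Mf>\lambda\},\qquad B_\lambda=\{Mf>2\lambda,\ Sf\le\varepsilon\lambda\}.
$$
The set $A_\lambda$ is a disjoint union of dyadic intervals $I$, of length $2^{-k}$ say, on which $k$ is the first index with $|f_k|>\lambda$. On such an $I$, the sums $h_n=\sum_{l=k}^n\chi_{\{S_lf\le\varepsilon\lambda\}}d_lf$, $n\ge k$, form a martingale, and $\int_I|h_n|^2dx\le\varepsilon^2\lambda^2\PP(I)$ by orthogonality. On $B_\lambda\cap I$ we have $h_n=f_n-f_{k-1}$, so $\sup_n|h_n|>\lambda$ there. Kolmogorov's maximal inequality gives $\PP(B_\lambda\cap I)\le\varepsilon^2\PP(I)$.

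Suppose now that $\mu,R\ge1$ and $\int_{A_\lambda}\mu^{p(x)}dx\le R$. Then $\mu^{p_-}\le R/\PP(I)$ for each $I$, and \eqref{log} yields $\mu^{p_+(I)-p_-(I)}\le C_R:=(R^{p_+}K)^{1/p_-}$. Summing over $I$, we find
\begin{equation}\label{good}
\int_{B_\lambda}\mu^{p(x)}dx\le C_R\,\varepsilon^2\int_{A_\lambda}\mu^{p(x)}dx .
\end{equation}

For $X=L_{p(\cdot),q}$, take $R=1$ and $\mu=1/\|\chi_{A_\lambda}\|_{p(\cdot)}$ whenever $A_\lambda\ne\emptyset$. If $C_1\varepsilon^2\le1$, then \eqref{good} and \eqref{basic} give $\|\chi_{B_\lambda}\|_{p(\cdot)}\le(C_1\varepsilon^2)^{1/p_+}\|\chi_{A_\lambda}\|_{p(\cdot)}$. Since $A_{2\lambda}\subset B_\lambda\cup\{Sf>\varepsilon\lambda\}$,
$$
\|Mf\|_X\lesssim\varepsilon^{2/p_+}\|Mf\|_X+\varepsilon^{-1}\|Sf\|_X ,
$$
with a constant independent of $\varepsilon$. For small $\varepsilon$ the first term is absorbed.

For $X=L_{p(\cdot)}$, scale $f$ so that $\rho(Mf)=R:=2^{p_+}+2$. At a point where $2^{k+1}<Mf\le2^{k+2}$, either the point lies in $B_{2^k}$ or $Mf\le4Sf/\varepsilon$. Apply \eqref{good} with $\mu=\lambda=2^k$, $k\ge0$, and note that $\sum_{k\ge0}2^{kp(\cdot)}\chi_{A_{2^k}}\lesssim(Mf)^{p(\cdot)}$. This gives
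\begin{align*}
R&\le2^{p_+}+4^{p_+}\sum_{k\ge0}\int_{B_{2^k}}2^{kp(x)}dx+\rho(4Sf/\varepsilon)\\
&\le2^{p_+}+C\varepsilon^2+\rho(4Sf/\varepsilon).
\end{align*}
Fix $\varepsilon$ with $C\varepsilon^2<1$. Then $\rho(4Sf/\varepsilon)>1$, so $\|Sf\|_{p(\cdot)}>\varepsilon/4$, while $\|Mf\|_{p(\cdot)}\le R^{1/p_-}$.
\end{proof}

\end{document}
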